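# INFORMATION CONSERVATION AND NON-ABELIAN ANOMALOUS SCATTERING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $1+1$ dimensional Yang–Mills theory with massless fermions in a linear dilaton background. For one abelian flavor this system is known to have a unitary $S$-matrix, found by reducing it to a free boson. Using canonical operator methods, we construct the exact $S$-matrix of the gauge currents over the Hartle–Hawking state, for any compact gauge group and any anomaly-free set of fermions, and show that it is unitary. A hidden translation symmetry promotes 't Hooft's leading approximation to a complete rule for decoding the radiation. The singlet amplitudes are expressed in closed form through the mass operator and parity of two-dimensional QCD. The information that is lost is exactly that carried by a coset algebra. None is lost if and only if the incoming fermions transform as the tangent space of a symmetric space.

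## 1. Introduction

Hawking's argument that black holes destroy quantum coherence [1] can be answered in at least two ways. The information may be kept in a remnant [2], or it may be returned in the radiation by an $S$-matrix, as 't Hooft proposed [3]. Few models allow one to follow the second possibility from a semiclassical approximation to an exact answer. In most of them the quanta become free after a change of variables, and one may wonder whether the information returns only because nothing has scrambled it.

A particularly clear example is electrodynamics in a linear dilaton background, where the coupling grows exponentially toward one end of space. Alford and Strominger found that the anomaly reflects an incident fermion [4]. Peet, Susskind and Thorlacius obtained the exact $S$-matrix and showed that 't Hooft's method gives its first terms [5]. Both papers rely on free-field bosonization, and both note that the result fails with several flavors. The first leaves the non-abelian theory as an open problem. The second ends by suggesting that only some theories conserve information. The later work on this model that we know of concerns other regularizations and chiral couplings of the abelian theory [6,7].

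In this paper we treat an arbitrary compact gauge group with arbitrary massless fermions, at finite rank and to all strengths of the coupling. We show that the outgoing currents generate exactly the same operator algebra as the incoming ones, so that a unitary $S$-matrix relates them. We then compute its singlet amplitudes and determine which theories conserve information.

The closest earlier results concern constant coupling. Kutasov and Schwimmer showed that a massless coset sector decouples from two-dimensional QCD [8]. They described the remaining states on either of the two light fronts, noted that current conservation relates the two currents, and left the map between the two descriptions as an open problem. Our $S$-matrix supplies that map for the current block of the identity. Delmastro, Gomis and Yu identified the gapped theories as those with trivial coset [9], and our criterion for information conservation agrees with their criterion for a gap. Restrictions of field theories to a horizon were studied in [10]. For a free massive scalar the horizon data are known to be complete [11], while for general theories completeness is usually postulated [12]. We assume neither a gap nor completeness on a null line.

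Our derivations rest on three standard properties of constant-coupling QCD, listed in section 2; we do not attempt a mathematical construction of that theory. The non-abelian $S$-matrix is built over the analogue of the Hartle–Hawking state, which accommodates any incoming state on any finite interval of advanced time. For abelian groups the choice of state is immaterial and the result of [5] is recovered.

In section 2 we set up the model. Section 3 derives the 't Hooft approximation, which describes the earliest radiation. In section 4 we obtain an exact sum rule for the Kruskal momentum. These two results are combined in section 5 to give the exact $S$-matrix. Section 6 classifies the theories that conserve information. Finally, section 7 discusses retrieval times and shows that massive remnants cannot form even at zero temperature.

## 2. Linear dilaton chromodynamics

### 2.1 The model

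Let $G$ be a compact connected group. Take $n$ real left-moving fermions in a representation $R$, and right-moving fermions in a representation $R'$. The action is

$$
I=\int d^2x\,\Big[\mathcal L_\psi(A)-\tfrac14 e^{-2\phi}F^a_{\mu\nu}F^{a\,\mu\nu}\Big],\qquad \phi=-x^1, \tag{2.1}
$$

where $\mathcal L_\psi$ is the massless kinetic term with $D_\mu=\partial_\mu+iA^a_\mu t^a$. The coupling constants of the factors of $G$ are absorbed into the generators, which obey $[t^a,t^b]=if^{abc}t^c$. We require that the gauge anomaly cancel and that every generator act on some fermion. In a suitable basis this means

$$
\tfrac12\,{\rm tr}_R\,t^at^b=\tfrac12\,{\rm tr}_{R'}\,t^at^b=k_a\delta^{ab},\qquad k_a>0 . \tag{2.2}
$$

The model of [5] has $G=U(1)$, $n=2$ and $k=1$.

Particles enter from $\mathcal I_R^-$, at the weakly coupled end. The outside observer collects whatever reaches $\mathcal I_R^+$. Anything that reaches $\mathcal I_L^+$ is lost.

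With $x^\pm=x^0\pm x^1$, introduce the Kruskal coordinates

$$
U=e^{x^-},\qquad V=-e^{-x^+},\qquad dU\,dV=e^{2\phi}dx^+dx^- . \tag{2.3}
$$

Such coordinates were used in [4,5] to solve the linear wave equation, but their use does not depend on linearity. Massless fermions are Weyl invariant, and the Yang–Mills term depends only on the area element $e^{2\phi}d^2x$. Hence (2.1) is the *constant-coupling* theory in the flat metric $-dU\,dV$, restricted to the wedge $U>0$, $V<0$. The boundaries $\mathcal I_R^-$, $\mathcal I_R^+$ and $\mathcal I_L^+$ lie at $U=0$, $V=0$ and $U=\infty$ respectively. Translation of $x^0$ is a boost. Translations of $U$ and $V$ are the hidden symmetries we shall use.

Let $E=e^{-2\phi}F_{01}=2F_{UV}$. Let $J$ and $\bar J$ be the left- and right-moving charge per unit $V$ and per unit $U$. The Yang–Mills and anomaly equations are

$$
D_VE=J,\qquad D_UE=-\bar J,\qquad (D_V\bar J)^a=-(D_UJ)^a=\frac{k_a}{4\pi}E^a . \tag{2.4}
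$$

We set $A_V=0$ on $U=0$ and $A_U=0$ on $V=0$. Only constant transformations then act on the asymptotic fields, so $G$ is a global symmetry for the outside observer. The asymptotic currents are

$$
j_{\rm in}(x^+)=-V\,J(0,V),\qquad j_{\rm out}(x^-)=U\,\bar J(U,0). \tag{2.5}
$$

### 2.2 Properties of the constant-coupling theory

We take the following three properties as given.

**(A) Locality.** There is a Poincaré invariant vacuum $\Omega$ with the cluster property. If there are several, any one may be used. Gauge invariant fields, including those joined by Wilson lines, are local, and after smearing they are bounded by powers of the energy. Those of any open region generate a dense set of singlet states from $\Omega$ (the Reeh–Schlieder property). On the wedge, $\Omega$ is thermal with respect to boosts [13], and this includes the charged fields in the gauge just described.

In the original coordinates $\Omega$ is a static state at temperature $1/2\pi$. This is the Hartle–Hawking state of the model. On a bounded interval of $x^+$ the thermal and vacuum representations of free fermions are equivalent, so any incoming Fock state can be prepared there.

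**(B) Canonical structure on null lines.** On a line of constant $U$, in the gauge $A_V=0$, the left-moving fermions have the algebra and vacuum correlations of free chiral fields. In particular

$$
[J^a(V),J^b(V')]=if^{abc}J^c(V)\,\delta(V-V')+\frac{ik_a}{2\pi}\delta^{ab}\delta'(V-V'). \tag{2.6}
$$

Their stress tensor is $T+T^c$. Here $T$ is the Sugawara tensor, and $T^c$ belongs to the coset, which is the algebra of operators commuting with the currents [14]. Coset fields are independent of $U$ and decouple [8]. The right-movers are described in the same way on lines of constant $V$.

The singlets built from $E$, $J$, $\bar J$ and Wilson lines form what we call the gauge sector. They generate from $\Omega$ a Hilbert space $\mathcal H_0$. The stress tensor of this sector has components $T$, $\bar T$ and $\Theta=\frac14:\!E^aE^a\!:$, with vanishing vacuum values, and

$$
\partial_UT+\partial_V\Theta=0,\qquad \partial_V\bar T+\partial_U\Theta=0 . \tag{2.7}
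$$

Let $P$ and $K$ generate translations of $V$ and $U$ on $\mathcal H_0$, and put $J(p)=\int dV e^{ipV}J$. On states of finite energy,

$$
P=\int dV\,T=\sum_a c_a\int_0^\infty dp\;J^a(p)^\dagger J^a(p),\qquad c_a>0, \tag{2.8}
$$

$$
\int dV\,\Theta=C\equiv\frac1{4\pi}\int_0^\infty\frac{dp}{p^2}\,J^a(p)^\dagger J^a(p). \tag{2.9}
$$

The self-adjoint operator $C$ is the usual Coulomb energy. It results from integrating Gauss's law with $E=0$ at the ends of the line. This is the natural boundary condition, since by (2.4) a field persisting along a null line would build up an unbounded current. On a line of constant $V$ we have likewise $K=\int dU\,\bar T$ and $\int dU\,\Theta=\bar C$.

**(C) Weak coupling.** The theory is super-renormalizable. In a region of small area $\Delta U\Delta V$, the fields have an asymptotic expansion about free fields in powers of the area and its logarithm.

As is customary, we manipulate smeared fields as though they were bounded, and say that a field belongs to an algebra when its bounded functions do.

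## 3. 't Hooft-type $S$-matrix

Extend the gauge $A_U=0$ to the whole wedge, keeping $A_V(0,V)=0$. Then $A_V=\frac12\int_0^U dU'E$, and the anomaly equation becomes

$$
\partial_V\bar J^a(U,V)=\frac{k_a}{4\pi}E^a(U,V)+\frac12f^{abc}\int_0^UdU'\,E^b(U',V)\,\bar J^c(U,V). \tag{3.1}
$$

Consider early retarded times, $U\to0$, with $V$ in a bounded range. The strip involved has small area, so (C) applies. To first order we may insert free fields on the right-hand side. These are $\bar J(U,0)$ and

$$
E=E_L(V)+E_R(U),\qquad \partial_VE_L=J(0,V),\qquad \partial_UE_R=-\bar J(U,0). \tag{3.2}
$$

When (3.1) is integrated over $V$, the terms containing $E_L$ describe a gauge rotation of the right-movers with parameter $\frac12U\int dV E_L$. By (2.6) this rotation is generated by

$$
\exp\Big[-\frac i2\int dx^+dx^-\;j^a_{\rm out}(x^-)\,e^{x^--x^+}\,j^a_{\rm in}(x^+)\Big]. \tag{3.3}
$$

This is the non-abelian form of the 't Hooft-type $S$-matrix of [5]. It has the same defect, since it records only one moment of each incoming current.

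That moment, however, depends on the advanced time at which the radiation is examined. To see how, differentiate (3.1) once more. The terms containing $E_R$ are independent of $V$ and drop out, leaving

$$
\partial_V^2\bar J^a(U,V)=\frac{k_a}{4\pi}J^a(0,V)+\frac12f^{abc}J^b(0,V)\,j^c_{\rm out}(x^-)+\dots \tag{3.4}
$$

The same expansion gives

$$
U\bar J^a(U,V)=j^a_{\rm out}(x^-)+\dots \tag{3.5}
$$

After smearing, the omitted terms in both equations vanish as $U$ times powers of $\log U$.

The last term displayed in (3.4) can be averaged away. The thermal correlator is

$$
\langle j^a_{\rm out}(x)\,j^b_{\rm out}(0)\rangle=-\frac{k_a\delta^{ab}}{16\pi^2\sinh^2\frac12(x-i0)}, \tag{3.6}
$$

so a smooth average of $j_{\rm out}$ over a window of length $\ell$ has variance $O(1/\ell)$. As $U\to0$ this average also becomes independent of the left-movers.

Let "Lim" denote the operation of averaging over such a window, sending the window to $x^-=-\infty$, and then letting $\ell\to\infty$. After smearing in $V$ we have, with convergence in norm,

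$$
J^a(0,V)\,\Omega=\frac{4\pi}{k_a}\;{\rm Lim}\;\partial_V^2\bar J^a(U,V)\,\Omega . \tag{3.7}
$$

Thus 't Hooft's term determines the whole incoming current, provided the radiation is known on every line of constant $V$. The outside observer knows it only on $V=0$. What is needed is a way to translate in $V$ using outgoing operators alone.

## 4. A sum rule for the Kruskal momentum

In this section we work in $\mathcal H_0$, on the full $(U,V)$ plane. We first show that no momentum of the gauge sector reaches $\mathcal I_L^+$, and then express $P$ as a flux through $V=0$.

### 4.1 Absence of flux at strong coupling

Suppose that $K\Psi=0$. Since $P$ commutes with $K$, we may take $\Psi$ to have bounded energy. Expectation values in $\Psi$ are independent of $U$. By (2.7), $\langle\Psi|\Theta|\Psi\rangle$ is then independent of $V$ as well. Moving $\Theta$ to spacelike infinity shows that this constant is zero.

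Equation (2.9) now gives $\langle\Psi|C|\Psi\rangle=0$, so that $J^a(p)\Psi=0$ for $p>0$. By (2.8), $P\Psi=0$. Hence $\Psi$ is translation invariant and is a multiple of $\Omega$. The same argument applies with $P$ and $K$ exchanged.

On the complement of $\Omega$ the operator $\log K$ therefore exists. Boosts translate it, so its spectrum is absolutely continuous. The Riemann–Lebesgue lemma gives

$$
e^{iKU}\to|\Omega\rangle\langle\Omega|\quad\text{weakly as }U\to\pm\infty . \tag{4.1}
$$

We turn this into a statement about operators by a standard argument for lightlike translations [15]. Let $T_U$ be $T$ smeared over a bounded region and then translated by $U$. Let $B$ be a local operator lying at larger $V$ than that region. For large positive $U$ the two are spacelike separated. Thus, for $\Phi$ of finite energy,

$$
\langle\Phi|T_UB\,\Omega\rangle=\langle B^\dagger\Phi|e^{iKU}T_0\,\Omega\rangle\to0 . \tag{4.2}
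$$

The vectors $B\Omega$ are dense. Also $\|T_U^\dagger\Phi\|$ is bounded uniformly in $U$, because translations preserve the energy. It follows that

$$
\langle\Phi|T_U|\Phi'\rangle\to0 \tag{4.3}
$$

for all states of finite energy. Taking $B$ at smaller $V$ proves the same result as $U\to-\infty$.

### 4.2 The sum rule

Let $\theta$ be a smooth step function whose derivative has compact support, and define

$$
\zeta(U,V)=\theta(V)\,\theta(U+L)+\big(1-\theta(V)\big)\,\theta(U-L). \tag{4.4}
$$

This function rises from 0 to 1 across a staircase. The staircase follows $U=L$ for $V<0$, then $V=0$, and then $U=-L$ for $V>0$.

Let $O$ be a local operator. For large $L$, the function $\zeta$ equals 1 in the causal future of $O$ and 0 in its causal past, outside a bounded set. Locality and (2.7) then give

$$
[P,O]=\int dU\,dV\,\big[\,T\,\partial_U\zeta+\Theta\,\partial_V\zeta\,,\,O\,\big]. \tag{4.5}
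$$

The first term is supported near $U=\pm L$. Only a bounded range of $V$, independent of $L$, contributes to it, because the rest is spacelike to $O$. By (4.3) its matrix elements vanish as $L\to\infty$.

In the second term,

$$
\partial_V\zeta=\theta'(V)\,\big[\theta(U+L)-\theta(U-L)\big]\to\theta'(V),
$$

and the integral over $U$ produces the Coulomb operator $\bar C(V)$ of the line at $V$. Both $P$ and $\bar C(V)$ annihilate $\Omega$, so

$$
P\,O\Omega=\int dV\,\theta'(V)\,\bar C(V)\,O\Omega . \tag{4.6}
$$

The step $\theta$ is arbitrary, and therefore $P=\bar C(0)$ on the vectors $O\Omega$. These vectors form a dense translation invariant domain, on which $P$ is essentially self-adjoint. We obtain the operator identity

$$
P=\frac1{4\pi}\int_0^\infty\frac{dq}{q^2}\;\bar J^a(q)^\dagger\bar J^a(q),\qquad \bar J(q)=\int dU\,e^{iqU}\bar J(U,0). \tag{4.7}
$$

Exchanging the two null directions gives $K=C$.

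The right-hand side of (4.7) has the familiar form of a light-front Hamiltonian [8]. What we have established is that it accounts for all of the incoming momentum (2.8), with no further contribution from the strongly coupled end. Translations of $V$ are generated by the right-moving currents on $V=0$.

## 5. Exact $S$-matrix for linear dilaton chromodynamics

### 5.1 Unitarity

Let $\mathcal F$ be the von Neumann algebra of all fields in the wedge. Let $\mathcal M_{\rm in}$ and $\mathcal M_{\rm out}$ be the subalgebras generated by $j_{\rm in}$ and $j_{\rm out}$. Acting on $\Omega$ they generate spaces $\mathcal H_{\rm in}$ and $\mathcal H_{\rm out}$. We write $e$ for the projection onto $\mathcal H_{\rm out}$, and note that it commutes with $\mathcal M_{\rm out}$.

We use a theorem of Takesaki [16]. If $\Omega$ is cyclic and separating for $\mathcal F$, and a subalgebra $\mathcal M_{\rm out}$ is invariant under the modular flow, then there is a map $\varepsilon:\mathcal F\to\mathcal M_{\rm out}$ with $\varepsilon(A)\Omega=eA\Omega$. By (A) the modular flow is translation of $x^0$, so the theorem applies. No nonzero element of $\mathcal F$ annihilates $\Omega$, and hence

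$$
A\in\mathcal F,\quad A\Omega\in\mathcal H_{\rm out}\quad\Longrightarrow\quad A=\varepsilon(A)\in\mathcal M_{\rm out}. \tag{5.1}
$$

We begin with singlets. The singlet part of $\mathcal H_{\rm out}$ is generated by the currents $\bar J(U,0)$ with $U>0$. By the Reeh–Schlieder property it coincides with the singlet space generated by those currents on the whole line. By (4.7) this space is invariant under $e^{iPV}$.

Now let $A$ be a singlet in $\mathcal M_{\rm out}$ and let $V<0$. The operator $e^{iPV}Ae^{-iPV}$ lies in the wedge, and it maps $\Omega$ to $e^{iPV}A\Omega\in\mathcal H_{\rm out}$. From (5.1) we conclude that *every singlet made from the currents $\bar J(U,V)$, with $U>0$ and fixed $V<0$, belongs to $\mathcal M_{\rm out}$.*

To reach charged operators we use the early radiation as a color reference frame, in the spirit of [17]. Fix $V<0$ and real test functions $f$ and $w\neq0$ of compact support. Define

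$$
y^a=\int dx^-f(x^-)\,U\bar J^a(U,V),\qquad b^a_s=\int dx^-w(x^-+s)\,U\bar J^a(U,V). \tag{5.2}
$$

For large $s$ the supports are disjoint, and $X_s=b_s^ay^a$ is a hermitian singlet. It belongs to $\mathcal M_{\rm out}$ and so commutes with $e$. With no sum on $c$, this gives

$$
\big\langle (1-e)\,y^c\Omega\,\big|\,X_s\,b_s^c\,\Omega\big\rangle=\big\langle X_s\,y^c\Omega\,\big|\,(1-e)\,b_s^c\,\Omega\big\rangle . \tag{5.3}
$$

Let $s\to\infty$. By (B), all correlators of $y$ and $b_s$ are free thermal correlators. They stay bounded in this limit and they factorize.

On the right of (5.3), the vector $X_sy^c\Omega$ has bounded norm. By (3.5), the distance from $b^c_s\Omega$ to $\mathcal H_{\rm out}$ tends to zero. The right-hand side therefore vanishes in the limit.

On the left we have $\langle b^a_sb^c_s\rangle=\sigma k_c\delta^{ac}$, with $\sigma>0$ independent of $s$. The vectors $X_sb_s^c\Omega$ have bounded norm and lie in the space generated by the currents on the line. By factorization, their overlap with any fixed polynomial in those currents tends to that of $\sigma k_c\,y^c\Omega$. They therefore converge weakly to this vector, and (5.3) becomes

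$$
\sigma k_c\,\big\|(1-e)\,y^c\Omega\big\|^2=0 . \tag{5.4}
$$

Thus $\bar J^a(U,V)\Omega$ lies in $\mathcal H_{\rm out}$ everywhere in the wedge. This is what was missing in section 3. Equation (3.7) now places $J^a(0,V)\Omega$ in $\mathcal H_{\rm out}$, and (5.1) gives $\mathcal M_{\rm in}\subset\mathcal M_{\rm out}$.

The reflection $(U,V)\to(-V,-U)$ exchanges the incoming and outgoing boundaries. Properties (A)–(C) keep their form under it, whether or not it is a symmetry of the theory. The same argument therefore gives the opposite inclusion, and we arrive at our main result:

$$
\boxed{\;\mathcal M_{\rm in}=\mathcal M_{\rm out}\;} \tag{5.5}
$$

The two sets of currents have identical correlation functions, and by (5.5) they generate the same Hilbert space. Consequently the equations

$$
S^{-1}j^a_{\rm in}(x)\,S=j^a_{\rm out}(x),\qquad S\,\Omega=\Omega \tag{5.6}
$$

define a unique unitary operator on that space. It commutes with $G$ and with time translations. Since (5.5) is an identity between operators, it also applies to states prepared with incoming fermions. In any such state the correlations of the outgoing currents determine those of the incoming currents, and conversely.

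### 5.2 The singlet amplitudes

On singlets the hidden symmetry also fixes the energy dependence of $S$. Define an operator $\Pi$ by replacing $J(0,z)$ with $\bar J(z,0)$ in every singlet polynomial acting on $\Omega$, where $z$ ranges over the whole line. This preserves inner products. By (5.5) it is a unitary operator on the common singlet space.

The operator $\Pi$ reverses boosts. It carries the Sugawara and Coulomb operators of one line into those of the other, so (2.8) and (4.7) give

$$
\Pi P\,\Pi^{-1}=K,\qquad \Pi K\,\Pi^{-1}=P . \tag{5.7}
$$

We use a conformal basis, as in [18]. Let $O$ run over orthogonal hermitian singlet quasi-primary fields of the current algebra, with weights $h$. Normalize them so that

$$
O(0,V)\,\Omega=\int_0^\infty\frac{dp}{p}\,p^h e^{ipV}|p,O\rangle,\qquad \langle p,O|p',O'\rangle=p\,\delta(p-p')\,\delta_{OO'} . \tag{5.8}
$$

Together with $\Omega$, these states span the singlet space. The mass operator $M^2=4PK=4PC$ commutes with $P$ and with boosts, so it acts only on the label $O$. Its matrix elements follow from (2.6) and (2.9). By section 4.1 it has no kernel.

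The substitution $\Psi(p)\to\Psi(M^2/4p)$, defined in the spectral representation of $M^2$, is therefore unitary. Like $\Pi$, it exchanges $P$ with $K$ and reverses boosts. The two operators can differ only by a unitary that commutes with $P$, $K$ and boosts. Hence

$$
(\Pi\Psi)(p)=\eta^{-1}\,\Psi(M^2/4p), \tag{5.9}
$$

where $\eta$ acts only on the label and commutes with $M^2$. In a parity invariant vacuum $\Pi$ is the parity operator, and $\eta=\pm1$ is the intrinsic parity.

An incoming excitation of energy $\omega$ is created by the Fourier transform of $O_{\rm in}=|V|^hO$:

$$
\int dx^+e^{-i\omega x^+}O_{\rm in}\,\Omega=(-i)^h e^{\pi\omega/2}\,\Gamma(h+i\omega)\int\frac{dp}p\,p^{-i\omega}|p,O\rangle . \tag{5.10}
$$

For an outgoing excitation we have $O'_{\rm out}\Omega=U^{h'}\,\Pi\,O'(0,U)\,\Omega$. Using (5.9),

$$
\int dx^-e^{-i\omega x^-}O'_{\rm out}\,\Omega=i^{h'}e^{\pi\omega/2}\,\Gamma(h'-i\omega)\int\frac{dp}p\,p^{-i\omega}\,\eta^{-1}\Big(\frac{M^2}4\Big)^{i\omega}|p,O'\rangle . \tag{5.11}
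$$

Normalizing these states and removing the energy conserving delta function from their overlap, we find

$$
S_{O'O}(\omega)=(-i)^{h+h'}\,\frac{\Gamma(h+i\omega)\,\Gamma(h'+i\omega)}{\big|\Gamma(h+i\omega)\,\Gamma(h'+i\omega)\big|}\;\Big\langle O'\Big|\,\eta\,\Big(\frac{M^2}4\Big)^{-i\omega}\Big|O\Big\rangle . \tag{5.12}
$$

This matrix is manifestly unitary. Apart from the energy independent operator $\eta$, all of the dynamics enters through an imaginary power of the mass operator of ordinary two-dimensional QCD.

### 5.3 Examples

For an abelian current we have $h=1$ and $M^2=k/\pi$. Current conservation gives $\bar J\Omega=-(K/P)J\Omega$, so $\eta=-1$. Then

$$
S_{jj}(\omega)=\frac{\Gamma(1+i\omega)}{\Gamma(1-i\omega)}\Big(\frac k{4\pi}\Big)^{-i\omega}=-\int ds\;e^{i\omega s}\,\frac{d}{ds}J_0\Big(\sqrt{k/\pi}\;e^{s/2}\Big). \tag{5.13}
$$

For $k=1$ this is the Bessel kernel of [5]. The relation between the currents is linear in this case, so it holds at any temperature.

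For any group, (2.7) gives $\bar T\Omega=(K/P)^2T\Omega$, so that $\eta|T\rangle=|T\rangle$. The elastic amplitude for a wave of energy density is therefore

$$
S_{TT}(\omega)=\frac{\Gamma(2+i\omega)}{\Gamma(2-i\omega)}\;\big\langle T\big|(M^2/4)^{-i\omega}\big|T\big\rangle . \tag{5.14}
$$

It tends to one at low energy. At other energies the missing probability goes into the remaining channels of (5.12).

This can be checked for $G=U(1)$. There $|T\rangle$ is a two-boson state whose momentum fraction $z$ has distribution $6z(1-z)$, and $M^2=k/[\pi z(1-z)]$. Equation (5.14) gives

$$
S_{TT}(\omega)=\Big(\frac k{4\pi}\Big)^{-i\omega}\frac{6\,\Gamma(2+i\omega)^3}{\Gamma(2-i\omega)\,\Gamma(4+2i\omega)} . \tag{5.15}
$$

Alternatively, one can scatter each boson by (5.13) and average over $\omega_1+\omega_2=\omega$ with the thermal weight $|\Gamma(1+i\omega_1)\Gamma(1+i\omega_2)|^2$. Barnes' first lemma then gives the same expression.

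## 6. Which theories conserve information

A message is sent by applying a unitary operator $W$ built from the incoming fermions. This changes each outgoing observable $A$ into $W^\dagger AW$. Two messages $W_1$ and $W_2$ have the same effect outside exactly when $W_1W_2^{-1}$ commutes with all outgoing observables. We say that information is conserved if this happens only when $W_1$ and $W_2$ differ by a phase.

Suppose $W$ commutes with all outgoing observables. Then it commutes with $\mathcal M_{\rm out}$, and by (5.5) with $\mathcal M_{\rm in}$. It therefore belongs to the coset.

Conversely, a coset operator is independent of $U$. It can be moved toward $\mathcal I_L^+$ until it is spacelike to any given initial segment of $\mathcal I_R^+$, so it commutes with all outgoing observables. Hence *the messages that leave no trace in the radiation are exactly the unitary elements of the coset algebra.*

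If $T^c\neq0$, the exponentials of the smeared $T^c$ are such messages, and information is lost.

If $T^c=0$, let $W$ commute with the currents at $V<0$. By locality it also commutes with those at $V>0$. Removing a single point does not change the algebra that currents generate [19], so $W$ commutes with every $J(p)$. The Sugawara momentum then annihilates $W\Omega$. This is now the full momentum of the left-moving fermions, so $W\Omega\propto\Omega$ and $W$ is a phase.

The tensor $T^c$ vanishes exactly when its central charge does. Let $c_G$ be the Sugawara central charge. Each abelian factor contributes 1 to it, and a simple factor at level $\kappa$ with dual Coxeter number $h^\vee$ contributes $\kappa\dim\mathfrak g/(\kappa+h^\vee)$. We have shown that

$$
\text{information is conserved}\quad\Longleftrightarrow\quad c_G=\frac n2 . \tag{6.1}
$$

Goddard, Nahm and Olive solved this condition [20]. It holds if and only if $R$ is the representation of $G$ on the tangent space of a compact symmetric space with no flat factor, understood at the level of Lie algebras. Cartan's classification therefore lists all the information conserving theories. Some examples are:

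| Gauge group | Fermions | Symmetric space |
|---|---|---|
| $U(1)$ | one Dirac | $S^2$ |
| $U(N)$ | one fundamental Dirac | $\mathbb{CP}^N$ |
| $SO(N)$ | one vector Majorana | $S^N$ |
| any simple $G$ | one adjoint Majorana | $(G\times G)/G$ |

The first line is the model of [5].

When (6.1) fails, the loss of energy is easy to find. By section 4.1 the flux through $\mathcal I_L^+$ is carried by $T^c$ alone. Suppose $R$ consists of copies of one irreducible representation. A fermion then has weight $c_G/n$ under $T$ and weight $\frac12$ under $T+T^c$. The Ward identity divides its energy density in the same proportion, so the fraction lost is $1-2c_G/n$ at every energy. For $N_f$ abelian flavors of equal charge this is $1-1/N_f$. For $SU(N)$ with $N_f$ fundamental flavors it is $(NN_f+1)/[N(N+N_f)]$.

## 7. Information retrieval

The derivation in section 5.1 is also a decoding procedure. The observer evolves the outgoing currents to earlier advanced time with the Coulomb operator (4.7), and then reads off the incoming current from (3.7). Although (4.7) involves the whole line $V=0$, we saw that this evolution preserves $\mathcal M_{\rm out}$, so only the physical radiation is needed. The 't Hooft approximation supplies one moment of the incoming current, and the hidden symmetry generates the others.

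The time scale can be read from the phase of (5.12). For a component of mass $M$, and for $\omega\gg h,h'$, the delay is

$$
x^--x^+\simeq\log\frac{4\omega^2}{M^2}. \tag{7.1}
$$

It grows only logarithmically with the energy.

One may still ask whether information could be held in a remnant when the thermal background is removed. Part of this question can be settled for any $G$ and $R$. Consider the theory over a ground state $|0\rangle$, with $H\ge0$, free asymptotic fermions and the weak coupling property (C). A massive remnant would be an eigenstate $\Psi$ of energy $\mu>0$ containing no incoming or outgoing quanta.

Let $A$ and $B$ be polynomials in the incoming and outgoing fermions respectively, smeared over bounded intervals. Put $B(t)=e^{iHt}Be^{-iHt}$ and form the graded commutator

$$
F(t)=\langle\Psi|\,[B(t),A\}\,|0\rangle=\langle B^\dagger\Psi|e^{-i(H-\mu)t}A|0\rangle\mp\langle A^\dagger\Psi|e^{iHt}B|0\rangle . \tag{7.2}
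$$

Only creation operators survive on $\Psi$, so $A^\dagger\Psi$ and $B^\dagger\Psi$ have energy at least $\mu$. The first term thus contains only frequencies $\omega\geq0$, and the second only $\omega\le-\mu$.

The function $F$ is bounded. By (C) it falls as $e^t$, up to powers of $t$, when $t\to-\infty$. Its Fourier transform is therefore the boundary value of a function analytic in $0<{\rm Im}\,\omega<1$. This boundary value vanishes on $-\mu<\omega<0$, so it vanishes identically, much as in Khalfin's argument on decay laws [21].

The two terms of (7.2) have disjoint spectra, so each is zero. At $t=0$ we obtain

$$
\langle B^\dagger\Psi|A|0\rangle=0 . \tag{7.3}
$$

No incoming Fock state can produce a massive remnant, whatever radiation accompanies it.

This falls short of a unitary non-abelian $S$-matrix at zero temperature, since it does not exclude, for example, degenerate ground states. We have also not determined when the outgoing states can be created by local fermion fields. In chiral theories they may lie in twisted sectors, as happens in monopole scattering [22]. Neither question affects (5.5) or (6.1). Those results show that the return of information in this model does not rely on its being a free theory in disguise. It is decided by whether the gauge currents carry all of the incoming energy.
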